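\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\forces}{\Vdash}
\newcommand{\rest}{\upharpoonright}
\newcommand{\Dom}{{\rm Dom}}
\newcommand{\Rang}{{\rm Rang}}
\newcommand{\PPr}{{\rm Pr}}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\deq}{\stackrel{\rm def}{=}}
\newcommand{\name}[1]{\underset{\sim}{#1}{}}
\newcommand{\eop}[1]{$\bigstar_{\ref{#1}}$}

\theoremstyle{definition}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Notation}[Theorem]{Notation}
\newtheorem{Hypothesis}[Theorem]{Hypothesis}
\newtheorem{Fact}[Theorem]{Fact}
\newtheorem{Claim}[Theorem]{Claim}
\newtheorem{CrucialClaim}[Theorem]{Crucial Claim}
\newtheorem{Conclusion}[Theorem]{Conclusion}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Discussion}[Theorem]{Discussion}

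\newenvironment{Proof}[1][Proof]{\noindent{\bf #1.}}{\par\bigskip}

\begin{document}

\title{Universal graphs after Prikry forcing with an arbitrary normal ultrafilter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of D\v zamonja and Shelah: relative to a
supercompact cardinal, there can be a strong limit $\kappa$ of cofinality
$\aleph_0$ such that $2^\kappa=2^{\kappa^+}$ is as large as desired, and yet
some $\kappa^{++}$ graphs on $\kappa^+$ are jointly universal.

The proof rests on a general fact. Prikry forcing with \emph{any} normal
ultrafilter over $\kappa$ turns a universal family of $\kappa$-colourings of
$[\kappa^+]^2$ into a universal family of graphs on $\kappa^+$. The construction
of a special ultrafilter, on which the earlier proofs depend, can therefore be
omitted.\footnote{Keywords: universal graph, Prikry forcing, successor of
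singular. AMS 2020 Classification: 03E35, 03E55, 03E05.}
\end{abstract}

\section{Introduction}

A family of graphs of size $\lambda$ is \emph{jointly universal} if each graph of
size $\lambda$ is isomorphic to an induced subgraph of one of its members. If
$2^\kappa=\kappa^+$, a single saturated graph does this at $\lambda=\kappa^+$
(\cite{ChKe}), so the question of interest is whether small universal families
can coexist with a large $2^\kappa$. For regular $\kappa$ they can
(\cite{Sh175a}, \cite{Sh457}, \cite{DjSh614}). D\v zamonja and Shelah
\cite{DjSh659} started from a supercompact cardinal and obtained a jointly
universal family of size $\kappa^{++}$ for a strong limit $\kappa$ of cofinality
$\aleph_0$. Our purpose is to give a simpler proof of their theorem.

The model of \cite{DjSh659} is obtained by an iteration followed by Prikry
forcing for a normal ultrafilter $\DD$. Most of the work goes into making the
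iteration and $\DD$ fit each other: the iteration anticipates parts of $\DD$ and
adds sets which diagonalise them, and a master condition argument puts these
sets into $\DD$. Cummings, D\v zamonja, Magidor, Morgan and Shelah \cite{CDMMS}
do the anticipation by a diamond sequence and reach uncountable cofinalities; see
\cite{CDM} and \cite{Da} for $\aleph_\omega$ and $\aleph_{\omega_1}$. The work
closest to ours is that of Po\'or and Shelah \cite{PoSh}, who obtain even a single
universal graph. They remove the Prikry names from the iteration by showing that
universal edge colourings with $\kappa$ colours yield universal graphs in the
Prikry extension. For graphs on $\kappa^+$ they assume that any $\kappa^+$
members of $\DD$ have a pseudo-intersection in $\DD$. Their preparatory forcing
thus still has to construct a special ultrafilter, along with the colouring.

We show that at $\kappa^+$ nothing beyond normality is needed. A vertex has at
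most $\kappa$ predecessors, so one diagonal intersection controls all the edges
going down from it. The Prikry sequence lies in that set from some point on. The
ground model does not know this point, but it can provide $\kappa$ copies of the
vertex, one for each possibility, and the correct copy is then selected in the
extension. What remains is to force a small universal family of colourings by a
$(<\kappa)$-directed-closed forcing. We do this with partial functions ordered by
inclusion, and check the chain condition by a $\Delta$-system argument. The
forcing does not mention ultrafilters, and we use no guessing sequence, master
condition or iteration theorem. Apart from textbook forcing, we quote only the
basic properties of Prikry forcing and Laver's indestructibility theorem, both of
which are also used in \cite{DjSh659}.

Several ingredients are borrowed. Reading a colour as a rule to be applied to an
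initial segment of the Prikry sequence (Definition \ref{decode}) is the idea of
\cite{PoSh}. Embedding many structures along the branches of one small tree, and
repeating this $\kappa^{++}$ times, goes back to \cite{Sh457} and
\cite{DjSh614}. A single stage of our forcing is the one step forcing of
\cite{DjSh659}, with colourings in place of Prikry names and with the part that
diagonalises $\DD$ deleted. Closing off in $\omega$ steps before a
$\Delta$-system argument is a standard device, see \cite{Sh80}. The step which
appears to be new is Crucial Claim \ref{crucial}. We do not recover the general
iteration scheme of \cite{DjSh659}, nor the further results of the later papers.
In particular, our argument as it stands says nothing about graphs of size
$>\kappa^+$, which are also treated in \cite{PoSh}.

In \S\ref{transfer} we pass from colourings to graphs, for an arbitrary
measurable $\kappa$. In \S\ref{graphs} we force the colourings and deduce the
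theorem.

\begin{Notation}
A \emph{colouring of} $X$ is a function $c:[X]^2\to\kappa$, and $c(a,b)$ stands
for $c(\{a,b\})$. An \emph{embedding} of $c$ into a colouring $d$ is a one-to-one
map $f$ with $d(f(a),f(b))=c(a,b)$ for all $a\neq b$ in $X$. Embeddings of graphs
preserve both edges and non-edges. Joint universality for colourings is defined
as for graphs. In forcing, $p\le q$ means that $q$ is the stronger condition.
\end{Notation}

\section{The general transfer through Prikry forcing}\label{transfer}

\begin{Hypothesis}\label{hyp}
In this section $\kappa$ is a measurable cardinal and $\DD$ is a normal
ultrafilter over $\kappa$, both in $V$.
\end{Hypothesis}

The Prikry forcing $\PPr(\DD)$ consists of the pairs $(s,A)$ with $A\in\DD$ and
$s$ a finite subset of $\min(A)$. We have $(s,A)\le(t,B)$ iff
$s\subseteq t\subseteq s\cup A$ and $B\subseteq A$. Let $H$ be
$\PPr(\DD)$-generic over $V$, and let
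$x\deq\bigcup\{s:\,(\exists A)[(s,A)\in H]\}$.

\begin{Fact}[Prikry \cite{Pr}, see {\cite[\S1]{Gi}}]\label{prikry}\leavevmode
\begin{description}
\item[\rm(1)] $\PPr(\DD)$ is $\kappa^+$-cc, adds no bounded subsets of $\kappa$
and preserves cardinals.
\item[\rm(2)] For every finite $s\subseteq\kappa$ and every sentence of the
forcing language, some condition of the form $(s,A)$ decides the sentence.
\item[\rm(3)] $x$ is cofinal in $\kappa$ of order type $\omega$, and
$x\setminus A$ is finite for all $A\in\DD$. A condition $(s,A)$ belongs to $H$
iff $s\subseteq x\subseteq s\cup A$.
\end{description}
\end{Fact}

\begin{Definition}\label{decode}
A \emph{rule} is a pair $(\gamma,T)$ with $\gamma<\kappa$ and
$T\subseteq[\gamma]^{<\aleph_0}$. Since $\kappa$ is inaccessible there are exactly
$\kappa$ rules, and we identify them with the $\kappa$ colours by a bijection
fixed in $V$.

For a colouring $c\in V$ of a set $X$, let $\Gr(c)\in V[H]$ be the following graph
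on $X$: if $c(a,b)=(\gamma,T)$, then $a$ and $b$ are joined iff
$x\cap\gamma\in T$.
\end{Definition}

\begin{CrucialClaim}\label{crucial}
Suppose that $R\in V[H]$ is a graph on $\kappa^+$. \underline{Then} there is a
colouring $c\in V$ of $\kappa^+\times\kappa$ such that, in $V[H]$, the graph $R$
embeds into $\Gr(c)$.
\end{CrucialClaim}

\begin{Proof}[Proof of the Crucial Claim]
Fix a name $\name{R}$ for $R$ and work in $V$. For $\zeta<\xi<\kappa^+$ and finite
$s\subseteq\kappa$, choose a condition $(s,A^s_{\zeta,\xi})$ deciding
``$\zeta\,\name{R}\,\xi$''. Let $T_{\zeta,\xi}$ be the set of those $s$ for which
the decision is positive. For each $\xi<\kappa^+$ fix a one-to-one
$e_\xi:\xi\to\kappa$, and let
\[
A_\xi\deq\{\delta<\kappa:\,\delta\in A^s_{\zeta,\xi}\mbox{ whenever }
\zeta<\xi,\ e_\xi(\zeta)<\delta\mbox{ and }s\in[\delta]^{<\aleph_0}\}.
\]
This is the diagonal intersection over $\varepsilon<\kappa$ of the sets
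\[
\bigcap\{A^s_{\zeta,\xi}:\,e_\xi(\zeta)\le\varepsilon\ \&\
s\in[\varepsilon+1]^{<\aleph_0}\},
\]
which are in $\DD$ by $\kappa$-completeness. Hence $A_\xi\in\DD$. For
$\zeta<\xi<\kappa^+$ and $\sigma,\rho<\kappa$ define
\[
c\bigl((\zeta,\sigma),(\xi,\rho)\bigr)\deq
\bigl(\gamma,\,T_{\zeta,\xi}\cap[\gamma]^{<\aleph_0}\bigr),
\quad\mbox{where }\gamma=\max\{\rho,\,e_\xi(\zeta)+1\}.
\]
Two vertices with the same first coordinate get the colour $(0,\emptyset)$.

Now work in $V[H]$. By Fact \ref{prikry}(3), for every $\xi<\kappa^+$ we can
choose $\rho_\xi<\kappa$ with $x\setminus\rho_\xi\subseteq A_\xi$. We check that
the one-to-one map $\xi\mapsto(\xi,\rho_\xi)$ is an embedding.

Given $\zeta<\xi$, let $\gamma=\max\{\rho_\xi,e_\xi(\zeta)+1\}$ and
$s=x\cap\gamma$. Every $\delta\in x\setminus\gamma$ satisfies $\delta\in A_\xi$,
$e_\xi(\zeta)<\delta$ and $s\subseteq\delta$, so it lies in $A^s_{\zeta,\xi}$.
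Thus $s\subseteq x\subseteq s\cup A^s_{\zeta,\xi}$, that is,
$(s,A^s_{\zeta,\xi})\in H$. Therefore
\[
\zeta\,R\,\xi\iff x\cap\gamma\in T_{\zeta,\xi}\iff
(\zeta,\rho_\zeta)\mbox{ and }(\xi,\rho_\xi)\mbox{ are joined in }\Gr(c).
\]
\eop{crucial}
\end{Proof}

\begin{Conclusion}\label{conclusion}
Suppose that in $V$ the family $\FF$ of colourings of sets of size $\kappa^+$ is
jointly universal. \underline{Then} in $V[H]$ the family $\{\Gr(d):\,d\in\FF\}$ is
jointly universal for the graphs of size $\kappa^+$.
\end{Conclusion}

\begin{Proof}[Proof of the Conclusion]
Given $R$, take $c$ as in Crucial Claim \ref{crucial}. In $V$ there is an
embedding of $c$ into some $d\in\FF$. As it preserves colours, it embeds $\Gr(c)$
into $\Gr(d)$.
\eop{conclusion}
\end{Proof}

\section{Universal graphs}\label{graphs}

Supercompactness enters only through the following result.

\begin{Theorem}[Laver \cite{La}]\label{laver}
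Let $\kappa$ be supercompact. \underline{Then} there is a $\kappa$-cc forcing of
size $\kappa$ after which $\kappa$ is supercompact, and stays so in every further
extension by a $(<\kappa)$-directed-closed forcing.
\end{Theorem}

\begin{Theorem}[D\v zamonja and Shelah \cite{DjSh659}]\label{main}
Let $\kappa$ be supercompact with $2^\kappa=\kappa^+$, and let
$\chi=\chi^{\kappa^+}>\kappa^{++}$.

\underline{Then} in some forcing extension which preserves all cardinals
$\ge\kappa$:
\begin{description}
\item[\rm(a)] $\kappa$ is a strong limit of cofinality $\aleph_0$,
\item[\rm(b)] $2^\kappa=2^{\kappa^+}=\chi$,
\item[\rm(c)] some $\kappa^{++}$ graphs of size $\kappa^+$ are jointly universal
for the graphs of size $\kappa^+$.
\end{description}
\end{Theorem}

\begin{Remark}
The ground model of \cite{DjSh659} satisfies $GCH$ from $\kappa$ on, and there
$\chi=\Upsilon^+$ with $\Upsilon^{\kappa^+}=\Upsilon$. Then
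$\Upsilon\ge\kappa^{++}$, and $\chi^{\kappa^+}=\chi$ by Hausdorff's formula, so
our hypotheses hold. The assumption $2^\kappa=\kappa^+$ costs no consistency
strength: apply Theorem \ref{laver} and add a Cohen subset to $\kappa^+$.
\end{Remark}

\begin{Proof}[Proof of the Theorem]
First force as in Theorem \ref{laver}. A forcing of size $\kappa$ preserves
$2^\kappa=\kappa^+$ and $\chi^{\kappa^+}=\chi$. Next add $\chi$ Cohen subsets to
$\kappa^+$, using conditions of size $\le\kappa$. This forcing is
$(<\kappa^+)$-directed-closed and $\kappa^{++}$-cc. In the resulting universe
$V_0$ the cardinals $\ge\kappa$ are unchanged,
\[
\kappa^{<\kappa}=\kappa,\qquad 2^\kappa=\kappa^+,\qquad 2^{\kappa^+}=\chi,
\]
and $\kappa$ stays supercompact after any $(<\kappa)$-directed-closed forcing.

We work in $V_0$. Let
\[
I\deq{}^{\kappa^+}2\qquad\mbox{and}\qquad W\deq{}^{\kappa^+>}2\times\kappa,
\]
so $|I|=\chi$ and $|W|=\kappa^+$. These sets are not recomputed in extensions of
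$V_0$. Partition $I$ into sets $I_\beta$ $(\beta<\kappa^{++})$ of size $\chi$, and
write $I_{<\alpha}\deq\bigcup_{\beta<\alpha}I_\beta$.

\begin{Discussion}
At stage $\beta$ the colourings of $\kappa^+$ obtained so far are listed as
$\langle c_\eta:\,\eta\in I_\beta\rangle$. We copy each $c_\eta$ into $W$, sending
$\zeta$ to a generically chosen point of $\{\eta\rest\zeta\}\times\kappa$. The
only requirement is that two copies agree on any pair which they share, so that
together they form one colouring of $W$.
\end{Discussion}

\begin{Definition}\label{collision}
Let $p$ be a partial function from $I\times\kappa^+$ to $\kappa$. We write
$p\rest\beta$ for its restriction to $I_{<\beta}\times\kappa^+$, and
\[
f^p_\eta(\zeta)\deq(\eta\rest\zeta,\,p(\eta,\zeta))\in W
\qquad\mbox{for }(\eta,\zeta)\in\Dom(p).
\]
Note that $f^p_\eta(\zeta)$ determines $\zeta$. A \emph{$\beta$-collision} of $p$
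is a quadruple $(\eta,\nu,\zeta,\xi)$ with $\eta\neq\nu$ in $I_\beta$ and
$\zeta\neq\xi$, such that
\[
f^p_\eta(\zeta)=f^p_\nu(\zeta)\quad\mbox{and}\quad f^p_\eta(\xi)=f^p_\nu(\xi),
\]
all four values being defined.
\end{Definition}

A \emph{canonical name} for a colouring of $\kappa^+$ is one given by specifying,
for each pair in $[\kappa^+]^2$, a maximal antichain and a function from this
antichain to $\kappa$. Every colouring of $\kappa^+$ in a generic extension has
such a name.

\begin{Definition}\label{forcing}
By induction on $\alpha\le\kappa^{++}$ we define a forcing $P_\alpha$ and, if
$\alpha<\kappa^{++}$, names $\name{c}_\eta$ for $\eta\in I_\alpha$.
\begin{description}
\item[\rm(1)] $P_\alpha$ is the set of partial functions $p$ from
$I_{<\alpha}\times\kappa^+$ to $\kappa$ such that $|p|<\kappa$ and, for all
$\beta<\alpha$, every $\beta$-collision $(\eta,\nu,\zeta,\xi)$ of $p$ has a
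\emph{witness}. This means some $q\in P_\beta$ with $q\subseteq p$ and
\[
q\forces_{P_\beta}\name{c}_\eta(\zeta,\xi)=\name{c}_\nu(\zeta,\xi).
\]
The order is inclusion.
\item[\rm(2)] $\langle\name{c}_\eta:\,\eta\in I_\alpha\rangle$ lists all canonical
$P_\alpha$-names for colourings of $\kappa^+$, with repetitions allowed.
\end{description}
\end{Definition}

For (2) to be possible there must be at most $\chi$ such names. The next two
Claims show that $P_\alpha$ is $\kappa^+$-cc, using only the names chosen before
stage $\alpha$. As $|P_\alpha|\le\chi$, the number of canonical names is then at
most $(\chi^\kappa)^{\kappa^+}=\chi$, and the induction goes on.

\begin{Claim}\label{basic}
Let $\beta\le\alpha\le\kappa^{++}$ and $p\in P_\alpha$. \underline{Then}:
\begin{description}
\item[\rm(1)] $p\rest\beta\in P_\beta\subseteq P_\alpha$, and if
$p\rest\beta\le q\in P_\beta$, then $p\cup q\in P_\alpha$. Hence $P_\beta$ is a
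complete suborder of $P_\alpha$.
\item[\rm(2)] The union of a directed subset of $P_\alpha$ of size $<\kappa$ is in
$P_\alpha$. Hence $P_\alpha$ is $(<\kappa)$-directed-closed.
\item[\rm(3)] If $(\eta,\zeta)\in(I_{<\alpha}\times\kappa^+)\setminus\Dom(p)$ and
$\rho\in\kappa\setminus\Rang(p)$, then $p\cup\{((\eta,\zeta),\rho)\}\in P_\alpha$.
\end{description}
\end{Claim}

\begin{Proof}[Proof of the Claim]
(1) A witness for a $\gamma$-collision of $p$ is contained in $p\rest\gamma$,
which gives the first assertion. A $\gamma$-collision of $p\cup q$ is a collision
of $q$ if $\gamma<\beta$, and of $p$ otherwise, so it has a witness.

\noindent(2) The union is a function of size $<\kappa$. A collision involves only
four points of its domain, so it is a collision of some member of the directed
set.

\noindent(3) The value $\rho$ is taken only once, so there is no new collision.
\eop{basic}
\end{Proof}

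\begin{Claim}\label{cc}
For $\alpha\le\kappa^{++}$, the forcing $P_\alpha$ is $\kappa^+$-cc.
\end{Claim}

\begin{Proof}[Proof of the Claim]
Call $p\in P_\alpha$ \emph{decided} if its domain is a rectangle $u^p\times a^p$
and $p\rest\beta$ forces a value for $\name{c}_\eta(\zeta,\xi)$ whenever
$\beta<\alpha$, $\eta\in u^p\cap I_\beta$ and $\zeta\neq\xi$ are in $a^p$.

The decided conditions are dense. Indeed, start with any $p_0$. Given $p_n$, let
$u_n\times a_n$ be the least rectangle containing its domain. Extend $p_n$ to a
condition $p_{n+1}$ which is defined on all of $u_n\times a_n$ and makes the
required decisions for $\eta\in u_n$ and $\zeta\neq\xi$ in $a_n$. These are fewer
than $\kappa$ tasks. Each is carried out by Claim \ref{basic}(3) or (1), and at
limit steps we take unions. Then $\bigcup_{n<\omega}p_n$ is decided.

We record the decisions of a decided $p$ in a partial function $d^p$ from
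$\alpha\times W\times W$ to $\kappa$, of size $<\kappa$. For
$\beta,\eta,\zeta,\xi$ as above, let
\[
d^p\bigl(\beta,f^p_\eta(\zeta),f^p_\eta(\xi)\bigr)\deq
\mbox{the value which $p\rest\beta$ forces for }\name{c}_\eta(\zeta,\xi).
\]
This is well defined, because two different ways of writing the same argument
form a $\beta$-collision, and its witness is contained in $p\rest\beta$.

Now let $\kappa^+$ decided conditions be given. As $\kappa^{<\kappa}=\kappa$, we
may thin them out so that the sets $u^p$ form a $\Delta$-system, with root
$u^\ast$ say, and so that the sets $\Dom(p)$ and the sets $\Dom(d^p)$ also form
$\Delta$-systems. Choose $\delta<\kappa^+$ such that the sequences
$\eta\rest\delta$ for $\eta\in u^\ast$ are pairwise distinct. There are at most
$\kappa$ possibilities for $a^p\cap\delta$ and for the restrictions of $p$ and
$d^p$ to the respective roots. So we can find two of the conditions, $p$ and $q$,
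such that
\[
u^p\cap u^q=u^\ast,\qquad a^p\cap\delta=a^q\cap\delta,
\]
and both $r\deq p\cup q$ and $d\deq d^p\cup d^q$ are functions. We prove that
$r\in P_\alpha$.

Otherwise, let $\beta$ be least such that some $\beta$-collision
$(\eta,\nu,\zeta,\xi)$ of $r$ has no witness. By minimality,
$r\rest\beta\in P_\beta$.

We show that one of $\Dom(p)$, $\Dom(q)$ contains both $(\eta,\zeta)$ and
$(\eta,\xi)$. If not, then by symmetry we may assume that $(\eta,\zeta)$ lies only
in $\Dom(p)$ and $(\eta,\xi)$ lies only in $\Dom(q)$. So $\eta\in u^\ast$,
$\zeta\in a^p\setminus a^q$ and $\xi\in a^q\setminus a^p$. Since $(\nu,\zeta)$ and
$(\nu,\xi)$ are in $\Dom(r)$, also $\nu\in u^p\cap u^q=u^\ast$. Moreover
$\zeta\ge\delta$, as $a^p$ and $a^q$ agree below $\delta$. Hence
$\eta\rest\zeta\neq\nu\rest\zeta$, contrary to $f^r_\eta(\zeta)=f^r_\nu(\zeta)$.

It follows that one of $p\rest\beta$, $q\rest\beta$, and therefore also
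$r\rest\beta$, forces
\[
\name{c}_\eta(\zeta,\xi)=d\bigl(\beta,f^r_\eta(\zeta),f^r_\eta(\xi)\bigr).
\]
The same holds with $\nu$ in place of $\eta$, and the two right hand sides are
equal by the definition of a collision. So $r\rest\beta$ is a witness, a
contradiction.
\eop{cc}
\end{Proof}

Let $P\deq P_{\kappa^{++}}=\bigcup_{\beta<\kappa^{++}}P_\beta$, and let $G$ be
$P$-generic over $V_0$. By Claims \ref{basic} and \ref{cc}, the forcing $P$
preserves cardinals.

\begin{Claim}\label{colourings}
In $V_0[G]$ we have $2^\kappa=2^{\kappa^+}=\chi$, and there are colourings
$d_\beta$ $(\beta<\kappa^{++})$ of $W$ such that every colouring of $\kappa^+$
embeds into one of them.
\end{Claim}

\begin{Proof}[Proof of the Claim]
By Claim \ref{basic}(3), the function $g\deq\bigcup G$ is defined on all of
$I\times\kappa^+$. Given a condition and $\eta\neq\nu$ in $I$, we can pick
$\zeta<\kappa$ not occurring in its domain and use Claim \ref{basic}(3) twice to
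force $g(\eta,\zeta)\neq g(\nu,\zeta)$. So the sequences
$\langle g(\eta,\zeta):\,\zeta<\kappa\rangle$ for $\eta\in I$ are distinct, and
$2^\kappa\ge\chi$. On the other hand $P$ is $\kappa^+$-cc of size
$\chi=\chi^{\kappa^+}$, so counting names gives $2^{\kappa^+}\le\chi$.

For $\eta\in I_\beta$ let $c_\eta\deq\name{c}_\eta[G\cap P_\beta]$. Define
\[
d_\beta\bigl(f^g_\eta(\zeta),f^g_\eta(\xi)\bigr)\deq c_\eta(\zeta,\xi)
\qquad(\eta\in I_\beta,\ \zeta<\xi<\kappa^+),
\]
and let $d_\beta$ be $0$ on all other pairs from $W$. Two different ways of
writing the same pair form a $\beta$-collision of $g$, hence of some $p\in G$. Its
witness lies in $G\cap P_\beta$, so the two values agree. Thus $d_\beta$ is a
colouring, and $f^g_\eta$ embeds $c_\eta$ into $d_\beta$ for every
$\eta\in I_\beta$.

Finally, let $c\in V_0[G]$ be a colouring of $\kappa^+$. By Claim \ref{cc}, a
canonical $P$-name for $c$ involves at most $\kappa^+$ conditions. These all lie
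in a single $P_\beta$ with $\beta<\kappa^{++}$, so the name is a canonical
$P_\beta$-name. Hence $c=c_\eta$ for some $\eta\in I_\beta$.
\eop{colourings}
\end{Proof}

\centerline{\emph{End of the proof of Theorem \ref{main}.}}
\medskip

Since $P$ is $(<\kappa)$-directed-closed, $\kappa$ is supercompact in $V_0[G]$.
Take any normal ultrafilter $\DD$ over $\kappa$ in $V_0[G]$, and let $H$ be
$\PPr(\DD)$-generic over $V_0[G]$. By Fact \ref{prikry}, cardinals are preserved
and (a) holds in $V_0[G][H]$. In $V_0[G]$ the forcing $\PPr(\DD)$ is
$\kappa^+$-cc of size $\chi=\chi^{\kappa^+}$, so it preserves
$2^\kappa=2^{\kappa^+}=\chi$, which is (b). By Claim \ref{colourings} and
Conclusion \ref{conclusion}, applied with $V_0[G]$ as the ground model, the graphs
$\Gr(d_\beta)$ for $\beta<\kappa^{++}$ are as required in (c).
\eop{main}
\end{Proof}

\end{document}
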